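\documentclass{amsart}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[The optimal complexity of Langevin AIS]
{The optimal complexity of Langevin AIS for multimodal distributions}
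\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cost of using \emph{Langevin annealed importance sampling} to sample a multimodal Gibbs measure at a low temperature~$\epsilon$.
When the global minima of the potential are nondegenerate, a fixed accuracy is reached in time $O(\log^2(1/\epsilon))$; the best earlier bound was $O(\epsilon^{-2})$.
Nothing is assumed about the other critical points.
The bound holds on $\T^d$ and $\R^d$, allows manifolds of minima, and for isolated minima survives discretization by MALA.
For every Morse potential on $\T^d$ we prove a matching lower bound, valid for all temperature schedules and all simulation times.
For arbitrary real analytic potentials we obtain the bound $O(1/\epsilon)$, and show that no smaller exponent works in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

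Let $\cX$ be $\T^d$ or $\R^d$, and let $U\colon\cX\to\R$ be a potential with $\min U=0$.
This normalization does not affect the normalized weights below.
We index Gibbs measures by the inverse temperature, and write
\[
  \pi_\beta=\frac{e^{-\beta U}}{Z_\beta}\,,\qquad Z_\beta=\int_\cX e^{-\beta U}\,dx\,,\qquad \ip{f,\mu}=\int_\cX f\,d\mu\,.
\]
The measure $\pi_\beta$ is reversible for the Langevin diffusion
\begin{equation}\label{e:langevin}
  dX_t=-\nabla U(X_t)\,dt+\sqrt{2/\beta}\,dB_t\,,
\end{equation}
whose mixing time is exponential in $\beta$ if $U$ has several wells.
We fix $\beta_1>0$, at which sampling is regarded as easy, and want samples at a small temperature~$\epsilon$.
Throughout,
\[
  \beta_*=\frac1\epsilon\,,\qquad L=\log\frac{\beta_*}{\beta_1}\,,
\]
and we assume $L\ge1$.
We study Neal's annealed importance sampling (AIS)~\cite{Neal01} driven by~\eqref{e:langevin}.
This is Algorithm~1 of Agarwal, Iyer, Jameson, Son and Wimmer~\cite{AIJSW26}, with the simulation time allowed to vary between levels.

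\begin{algorithm}[H]
\caption{Langevin AIS}\label{a:ais}
\begin{algorithmic}[1]
  \Require Levels $\beta_1\le\dots\le\beta_{K+1}=\beta_*$, times $T_1,\dots,T_K\ge0$, an initial point $X_0$.
  \For{$k=1,\dots,K$}
    \State Obtain $X_k$ by running~\eqref{e:langevin} with $\beta=\beta_k$ for time $T_k$ from $X_{k-1}$.
  \EndFor
  \State \Return $X_K$ and $\tilde w=\exp\bigl(-\sum_{k=1}^K(\beta_{k+1}-\beta_k)U(X_k)\bigr)$.
\end{algorithmic}
\end{algorithm}

Given $N$ independent, identically distributed runs $(X_K^i,\tilde w^i)$, put
\[
  \mu_N=\sum_{i=1}^N w_i\delta_{X_K^i}\,,\qquad w_i=\frac{\tilde w^i}{\tilde w^1+\dots+\tilde w^N}\,.
\]
We say that the output has \emph{accuracy $\delta$} if every bounded measurable $f$ satisfies
\begin{equation}\label{e:acc}
  \E\bigl|\ip{f,\mu_N}-\ip{f,\pi_{\beta_*}}\bigr|^2\le\delta^2\|f\|_\osc^2\,,
  \qquad\text{where } \|f\|_\osc=\sup f-\inf f\,.
\end{equation}
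The main theorem of~\cite{AIJSW26} reaches a fixed accuracy in total time $O(\epsilon^{-2})$, for Morse potentials on $\T^d$ with two wells of equal depth.

\subsubsection{The upper bound}
Our first result replaces $1/\epsilon$ by its logarithm in this bound.

\begin{theorem}\label{t:upper}
Let $U\in C^3(\T^d)$, and suppose $\nabla^2U\ge\lambda I$ at every global minimizer, for some $\lambda>0$.
There are constants $C_w,C_T$, depending only on $U$, $\lambda$ and $\beta_1$, with the following property.
For $\delta\in(0,1)$, run Algorithm~\ref{a:ais} from any initial point with
\begin{gather*}
  K=\lceil dL^2\rceil\,,\qquad \beta_k=\beta_1e^{(k-1)L/K}\,,\qquad N=\Bigl\lceil\frac{8C_w}{\delta^2}\Bigr\rceil\,,\\
  T_1=C_T\log\frac2\delta\,,\qquad T_2=\dots=T_K=\frac1\lambda\,.
\end{gather*}
Then the output has accuracy $\delta$.
If $X_0\sim\pi_{\beta_1}$, then $T_1$ may be arbitrary.
For all $\epsilon$ below a threshold $\epsilon_0(U,\lambda,\beta_1)>0$, one may take $C_w=4$.
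\end{theorem}

\subsubsection{The lower bound}
Our second result shows that no tuning of the algorithm improves on this order.
It concerns the actual error~\eqref{e:acc}, and not only the variance of the weights.

\begin{theorem}\label{t:lower}
Let $U\in C^2(\T^d)$ have only nondegenerate critical points.
There are an absolute constant $\delta_0>0$ and a constant $c=c(U,\beta_1)>0$ with the following property.
Run Algorithm~\ref{a:ais} with any initial law, any levels, and any times such that $T_1\ge1$, and put $m=\sum_{k=1}^K\min(T_k,1)$.
If the output has accuracy $\delta\le\delta_0$, then
\begin{equation}\label{e:lower}
  N\ge\frac c{\delta^2}\exp\Bigl(\frac{cL^2}{m+L}\Bigr)
  \qquad\text{and}\qquad
  \min\Bigl\{NK,\ N\sum_{k=1}^KT_k\Bigr\}\ge\frac{cL^2}{\delta^2}\,.
\end{equation}
\end{theorem}

The condition $T_1\ge1$ prevents the initial law from encoding the answer.
When $X_0\sim\pi_{\beta_1}$, the law of the output does not depend on $T_1$.

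\begin{remark}[Computational complexity]
Let $U$ be a $C^3$ Morse function on $\T^d$, and start from $\pi_{\beta_1}$.
By Theorems~\ref{t:upper} and~\ref{t:lower}, the least cost at which Algorithm~\ref{a:ais} attains accuracy $\delta\le\delta_0$ is
\[
  \Theta\bigl(\delta^{-2}\log^2(1/\epsilon)\bigr)\qquad\text{as }\epsilon\to0\,,
\]
whether one counts simulation time or reweighting steps.
An arbitrary start adds $O(\delta^{-2}\log(2/\delta))$ to the upper bound.
The first inequality in~\eqref{e:lower} is also sharp, up to the values of the constants, for every $m\ge1$ (Theorem~\ref{t:general}).
For fixed $\delta$ and $\epsilon\to0$, the total time in Theorem~\ref{t:upper} is $(1+o(1))\lceil32/\delta^2\rceil\,dL^2/\lambda$.
Its leading coefficient is thus linear in the dimension, although the threshold $\epsilon_0$ is not explicit.
\end{remark}

\begin{remark}[Effective sample size and Sobolev error]
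Accuracy $\delta$ implies $\E\sum_iw_i^2\le4\delta^2$ (Lemma~\ref{l:ess}).
So the effective sample size $1/\sum_iw_i^2$ in Theorem~\ref{t:upper} has mean of order $N$.
Applying~\eqref{e:acc} to Fourier modes, as in~\cite{AIJSW26}, also gives $\E\|\mu_N-\pi_{\beta_*}\|_{\dot H^{-s}}^2\le C_s\delta^2$ for $s>d/2$.
\end{remark}

\begin{remark}[Autonormalized AIS]
Algorithm~2 of~\cite{AIJSW26} normalizes the $N$ weights after each level.
This multiplies them all by a common factor and does not move the particles, so it returns the same measure $\mu_N$.
Our results therefore apply to it as well, and improve the bound $O(\epsilon^{-4-\alpha})$ given there.
\end{remark}

\begin{remark}[Extensions and scope]
Section~\ref{s:results} extends the upper bound to $\R^d$, to manifolds of minima, and to a discrete algorithm that uses $O(\log^2(1/\epsilon))$ evaluations of $U$ and $\nabla U$.
It also treats analytic potentials with arbitrarily degenerate minima.
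Our lower bounds concern Algorithm~\ref{a:ais} and the criterion~\eqref{e:acc}.
We claim no lower bound for other samplers, or for weaker notions of error.
\end{remark}

The upper bounds use no information about the spectrum of~\eqref{e:langevin}.
They rest on a \emph{virial inequality}: in the setting of Theorem~\ref{t:upper}, a probability measure with small Fisher information relative to $\pi_\beta$ cannot have mean energy much below $d/(2\beta)$.
This remains true however the mass is divided among the wells, so metastability does not affect it.
It is proved by dilating about the global minima, and we show that it alone controls the second moment of the weight.

For the lower bound we integrate by parts on path space.
This shows that, outside a very small tail, the distribution function of $-\log\tilde w$ at most doubles over unit intervals.
A small fraction of the particles must then carry most of the weight.

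\subsection{Literature review}

Han, Iyer and Slep\v cev~\cite{HIS25} proved a bound of order roughly $\epsilon^{-4}$ for sequential Monte Carlo with a double well potential on the torus.
The bound $\epsilon^{-2}$ for Langevin AIS is from~\cite{AIJSW26}.
Son~\cite{Son26b} extended it to $\R^d$, for Morse potentials with finitely many wells of comparable mass and at least quadratic growth.
These are the best earlier bounds in this setting that we know of.
All three papers space the inverse temperatures linearly, and rely on estimates for eigenfunctions of the generator.
Polynomial bounds for tempering chains are in~\cite{Son26a}.

Geometric spacing is a familiar choice, which goes back at least to~\cite{Neal01}.
For log-concave targets it appears in the complexity bounds of~\cite{LCV26}.
Under idealized mixing assumptions, Syed, Bouchard-C\^ot\'e, Chern and Doucet~\cite{SBCD24} show that the variance of annealing is governed by the squared length of the annealing path.
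That length is of order $L$ here, so their model suggests the answer $L^2$.
Our contribution is to prove this order, from both sides, for dynamics that do not mix globally.

Our general variance estimate is closest to the work of Eberle and Marinelli~\cite{EM10}.
They bound Feynman--Kac propagators in $L^p$ spaces with a moving reference measure, using an inequality of the same type as~\eqref{e:virial} below.
They derive it from weighted Poincar\'e inequalities, on the whole space or on sets that the dynamics cannot leave.
Other bounds for sequential Monte Carlo under local mixing are in~\cite{PJT19,LSG24}.

Vector fields that follow the annealing path are used in escorted free energy simulation~\cite{VJ08}, and in the bounds of Guo, Tao and Chen~\cite{GTC25} in terms of the Wasserstein action.
That action can be exponentially large when mass has to pass between modes; see~\cite{CL26}.
Our vector fields need only satisfy an inequality, which lets them vanish between the wells.

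\subsection*{Plan of this paper}
Section~\ref{s:ais} states two results on AIS with general kernels, and Section~\ref{s:results} states our results on Langevin AIS in full.
Sections~\ref{s:aisProof} and~\ref{s:upperProof} prove the upper bounds, and Section~\ref{s:lowerProof} proves the lower bounds.
The letters $c,C$ denote positive constants that may change from line to line.
They may depend on $U$, $\beta_1$, $\lambda$ and the step size $\eta$ below, but not on $\epsilon$, $\delta$, $N$, the levels or the times.

\section{Convergence results for AIS}\label{s:ais}

We always assume that $U\in C^2(\cX)$ is not constant.
If $\cX=\R^d$, we also assume that $U\to\infty$ at infinity, that $Z_\beta<\infty$ for some $\beta<\beta_1$, and that~\eqref{e:langevin} does not explode.

In this section Algorithm~\ref{a:ais} draws $X_k$ from $P_{\beta_k}(X_{k-1},\cdot)$, where $P_b$ is any Markov kernel that is reversible for $\pi_b$.
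Define
\[
  W=\frac{Z_{\beta_1}}{Z_{\beta_*}}\,\tilde w\,.
\]
\emph{Expectations involving $W$ always refer to a run with $X_0\sim\pi_{\beta_1}$.}
By invariance and induction on $K$, one has Neal's identity
\begin{equation}\label{e:neal}
  \E[Wf(X_K)]=\ip{f,\pi_{\beta_*}}\,.
\end{equation}
The following reduction to $\E W^2$ is standard (compare~\cite{APSS17,AIJSW26}).

\begin{proposition}[Empirical measure convergence]\label{p:emp}
Suppose $\E W^2\le C_w$ and $N\ge8C_w/\delta^2$.
If the law of $X_1$ is within total variation distance $\delta^2/(2N)$ of $\pi_{\beta_1}$, then the output has accuracy $\delta$.
\end{proposition}

To bound $\E W^2$ we use the \emph{unnormalized} norms $\|f\|_b^2=\int f^2e^{-bU}\,dx$.

\begin{assumption}\label{a:forms}
There are $T>0$ and functionals $\cE_b\colon L^2(\pi_b)\to[0,\infty]$ such that, for all $b'\ge b\ge\beta_1$ and $f\in L^2(\pi_b)$,
\[
  \|P_bf\|_b^2+2T\,\cE_b(P_bf)\le\|f\|_b^2
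  \qquad\text{and}\qquad
  \cE_{b'}(f)\le(b'/b)^{d/2}\,\cE_b(f)\,.
\]
\end{assumption}

\begin{assumption}[Virial inequality]\label{a:virial}
There are a bounded measurable function $\kappa\ge0$ and a locally bounded function $A\ge0$ on $[\beta_1,\infty)$ such that, whenever $\cE_b(f)<\infty$,
\begin{equation}\label{e:virial}
  \int bUf^2e^{-bU}\,dx\ge\kappa(b)\|f\|_b^2-A(b)\|f\|_b\,\cE_b(f)^{1/2}\,.
\end{equation}
\end{assumption}

\begin{proposition}[Second moment bound]\label{p:moment}
Suppose Assumptions~\ref{a:forms} and~\ref{a:virial} hold.
Let $h=e^{L/K}-1$, and $\beta_k=(1+h)^{k-1}\beta_1$ for all $k\ge1$.
Let $\kappa_k$ and $A_k$ be the suprema of $\kappa$ and $A$ on $[\beta_k,\beta_{k+3}]$, and put
\[
  \bar\kappa=\sup\kappa\,,\qquad
  \mathcal R=\log\frac{Z_{\beta_1}}{Z_{\beta_*}}-\int_{\beta_1}^{\beta_*}\kappa(b)\,\frac{db}b\,.
\]
Then
\begin{equation}\label{e:moment}
  \log\E W^2\le\frac32(\mathcal R+\bar\kappa h)
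  +h^2\sum_{k=1}^K\Bigl(\frac32\kappa_k+\frac{9A_k^2}{16T}(1+3h)^{\bar\kappa+d/2}\Bigr)\,.
\end{equation}
\end{proposition}

If $K\ge L$ then $h\le2L/K\le2$.
In that case~\eqref{e:moment} gives, with $C=C(\bar\kappa,d)$,
\begin{equation}\label{e:moment2}
  \log\E W^2\le\frac32\mathcal R+C+\frac{CL^2}K\Bigl(1+\frac1T\max_{k\le K}A_k^2\Bigr)\,.
\end{equation}

\section{Convergence results for Langevin AIS}\label{s:results}

The upper bounds in this section all use the levels $\beta_k=\beta_1e^{(k-1)L/K}$.
We state them as bounds on $\E W^2$, which Proposition~\ref{p:emp} converts into error bounds.
The burn-in required there takes time $O(\log(2N/\delta))$ whenever the dynamics at $\beta_1$ converge exponentially in total variation.
On $\T^d$ this always holds, by Doeblin's condition.

\subsection{Nondegenerate minima}

\begin{assumption}\label{a:bott}
The set $\cM=\{U=0\}$ is a finite disjoint union of compact $C^2$ submanifolds without boundary, which may be points.
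The potential is $C^3$ near $\cM$.
There is $\lambda>0$ such that $n\cdot\nabla^2U(x)n\ge\lambda|n|^2$ for all $x\in\cM$ and all $n$ normal to $\cM$ at $x$.
\end{assumption}

\begin{theorem}\label{t:general}
Suppose Assumption~\ref{a:bott} holds, and $T_k=T>0$ for all $k$.
Then for every $K\ge1$,
\begin{equation}\label{e:general}
  \E W^2\le C\exp\Bigl(\frac{CL^2}{m+L}\Bigr)\,,\qquad\text{where } m=K\min(T,1)\,.
\end{equation}
If $K=\lceil dL^2\rceil$ and $T=1/\lambda$, then $\limsup_{\epsilon\to0}\E W^2\le e^{21/16}<4$.
\end{theorem}

\subsection{Discretization}

Fix a step size $\eta>0$, and put
\[
  s(x,y)=U(x)+\frac{|y-x+\eta\nabla U(x)|^2}{4\eta}\,.
\]
One step of the lazy Metropolis adjusted Langevin algorithm (MALA) at inverse temperature $b$ proposes $y=x-\eta\nabla U(x)+\sqrt{2\eta/b}\,\xi$, with $\xi$ standard Gaussian.
It accepts with probability $\frac12\min\{1,e^{b(s(x,y)-s(y,x))}\}$.
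On $\T^d$ we perform this step in $\R^d$, with $U$ periodic, and then project.

\begin{theorem}\label{t:mala}
Suppose Assumption~\ref{a:bott} holds with $\cM$ finite, and $\eta\|\nabla^2U\|\le1/4$ on $\cM$.
Replace the diffusion at each level of Algorithm~\ref{a:ais} by one lazy MALA step.
Then~\eqref{e:general} holds with $m=K$.
In particular, on $\T^d$ accuracy $\delta$ is reached from any initial point with $O(\delta^{-2}(L^2+\log(1/\delta)))$ evaluations of $U$ and $\nabla U$, including the burn-in.
\end{theorem}

\subsection{Degenerate minima}

For analytic potentials we need no nondegeneracy at all.

\begin{theorem}\label{t:analytic}
Let $U$ be real analytic, $K=\lceil L^2\rceil$, and $T_k=1/(\epsilon K)$ for all $k$.
Then $\E W^2\le C$.
So, starting from $\pi_{\beta_1}$, accuracy $\delta$ is reached in total time $O(\delta^{-2}\epsilon^{-1})$.
\end{theorem}

The next result shows that no exponent smaller than $1$ is valid in all dimensions.
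It also shows that nondegeneracy cannot be dropped from Theorem~\ref{t:upper}.

\begin{proposition}\label{p:flat}
Let $n\ge2$, $d=2n-2$, and $U(x)=\sum_{i=1}^d\sin^{2n}(\pi x_i)$ on $\T^d$.
If Algorithm~\ref{a:ais}, with any initial law, levels and times such that $T_1\ge1$, has accuracy $1/4$, then $N\sum_kT_k\ge c\,\epsilon^{-(1-1/n)}$.
\end{proposition}

\section{Proof of convergence for AIS}\label{s:aisProof}

\subsection{The empirical measure (Proposition~\ref{p:emp})}

\begin{proof}[Proof of Proposition~\ref{p:emp}]
Suppose first that $X_1\sim\pi_{\beta_1}$.
Let $g=f-\ip{f,\pi_{\beta_*}}$, so that $|g|\le\|f\|_\osc$.
We have
\[
  \ip{g,\mu_N}=\frac1N\sum_iW^ig(X_K^i)+\ip{g,\mu_N}\,\frac1N\sum_i(1-W^i)\,.
\]
By~\eqref{e:neal}, both sums have independent centered terms.
Hence
\[
  \E\ip{g,\mu_N}^2\le\frac{4C_w}N\|f\|_\osc^2\le\frac{\delta^2}2\|f\|_\osc^2\,.
\]
In general, couple the $N$ runs with stationary runs so that they all agree from $X_1$ onwards, outside an event of probability at most $\delta^2/2$.
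On that event the error is at most $\|f\|_\osc$.
\end{proof}

\subsection{The second moment (Proposition~\ref{p:moment})}

\begin{proof}[Proof of Proposition~\ref{p:moment}]
Let $f_{K+1}=1$ and $f_k=P_{\beta_k}(e^{-2h\beta_kU}f_{k+1})$.
The Markov property gives $\E\tilde w^2=\ip{f_1,\pi_{\beta_1}}\le Z_{\beta_1}^{-1/2}\|f_1\|_{\beta_1}$.
Put $\beta_k'=(1+3h)\beta_k$.
For $g\in L^2(\pi_{\beta_k})$, reversibility and the Cauchy--Schwarz inequality give
\[
  \int gf_k\,e^{-\beta_kU}\,dx=\int(P_{\beta_k}g)f_{k+1}\,e^{-(1+2h)\beta_kU}\,dx
  \le\|P_{\beta_k}g\|_{\beta_k'}\|f_{k+1}\|_{\beta_{k+1}}\,.
\]
So $\|f_k\|_{\beta_k}\le M_k\|f_{k+1}\|_{\beta_{k+1}}$, where $M_k=\sup\{\|P_{\beta_k}g\|_{\beta_k'}:\|g\|_{\beta_k}=1\}$.
Since $\|f_{K+1}\|_{\beta_*}=Z_{\beta_*}^{1/2}$, we obtain
\begin{equation}\label{e:product}
  \E W^2\le\Bigl(\frac{Z_{\beta_1}}{Z_{\beta_*}}\Bigr)^{3/2}\prod_{k=1}^KM_k\,.
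\end{equation}

To bound $M_k$, let $\|g\|_{\beta_k}=1$, $u=P_{\beta_k}g$ and $n(b)=\|u\|_b$.
We may assume $u\ne0$.
The function $n$ is continuous on $[\beta_k,\beta_k']$, and in the interior $2b\,nn'=-\int bUu^2e^{-bU}\,dx$.
Assumptions~\ref{a:forms} and~\ref{a:virial} therefore give
\[
  2b\,n'(b)\le-\kappa(b)n(b)+A_k(1+3h)^{d/4}\cE_{\beta_k}(u)^{1/2}\,.
\]
Let $I_k=\int_{\beta_k}^{\beta_k'}\kappa\,db/b$ and $a_k=\frac32hA_k(1+3h)^{\bar\kappa/2+d/4}$.
Gr\"onwall's inequality, followed by Cauchy--Schwarz and Assumption~\ref{a:forms}, yields
\[
  n(\beta_k')\le e^{-I_k/2}\bigl(\|u\|_{\beta_k}+a_k\cE_{\beta_k}(u)^{1/2}\bigr)
  \le e^{-I_k/2}\Bigl(1+\frac{a_k^2}{2T}\Bigr)^{1/2}\,.
\]
Thus $\log M_k\le-I_k/2+a_k^2/(4T)$.

Finally, $1\le\beta_{k+3}/\beta_k'=(1+h)^3/(1+3h)\le1+3h^2$, and so
\[
  \sum_{k=1}^K(I_k+3h^2\kappa_k)\ge\sum_{k=1}^K\int_{\beta_k}^{\beta_{k+3}}\kappa\,\frac{db}b
  =\sum_{i=0}^2\int_{\beta_{1+i}}^{\beta_{K+1+i}}\kappa\,\frac{db}b
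  \ge3\int_{\beta_1}^{\beta_*}\kappa\,\frac{db}b-3\bar\kappa h\,.
\]
Substituting these bounds in~\eqref{e:product} proves~\eqref{e:moment}.
\end{proof}

\section{Proof of convergence for Langevin AIS}\label{s:upperProof}

\subsection{Proofs of Theorems~\ref{t:upper}, \ref{t:general}, \ref{t:mala} and~\ref{t:analytic}}

When $P_b$ is the time $T$ kernel of~\eqref{e:langevin}, we use its Dirichlet form
\begin{equation}\label{e:formL}
  \cE_b(f)=\frac1b\int|\nabla f|^2e^{-bU}\,dx\,.
\end{equation}
This is nonincreasing in $b$, because $U\ge0$.
The spectral theorem and the inequality $(1+2x)e^{-2x}\le1$ then give Assumption~\ref{a:forms}.

When $P_b$ is the lazy MALA kernel, we use $\cE_b(f)=\int f(f-P_bf)e^{-bU}\,dx$, that is,
\begin{equation}\label{e:formM}
  \cE_b(f)=\frac14\Bigl(\frac b{4\pi\eta}\Bigr)^{d/2}\int_\cX\int_{\R^d}(f(x)-f(y))^2e^{-b\max\{s(x,y),s(y,x)\}}\,dy\,dx\,.
\end{equation}
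Here $s\ge0$, the spectrum of $P_b$ lies in $[0,1]$, and $x^2+2x^2(1-x)\le1$ on $[0,1]$.
So Assumption~\ref{a:forms} holds with $T=1$, and also $\cE_b(f)\le\|f\|_b^2$.

The next three lemmas supply the virial inequality.
Under Assumption~\ref{a:bott}, let $q\in\{1,\dots,d\}$ be the least codimension of a component of $\cM$.

\begin{lemma}\label{l:virialL}
Under Assumption~\ref{a:bott}, the form~\eqref{e:formL} satisfies~\eqref{e:virial} with $\kappa(b)=(q/2-Cb^{-1/2})_+$ and $A(b)^2=q/\lambda$.
\end{lemma}

\begin{lemma}\label{l:virialM}
Under the hypotheses of Theorem~\ref{t:mala}, the form~\eqref{e:formM} satisfies~\eqref{e:virial} with $\kappa(b)=(d/2-Cb^{-1/2})_+$ and $A(b)=C$.
\end{lemma}

\begin{lemma}\label{l:virialA}
If $U$ is real analytic, there are $\alpha>0$ and an integer $\theta\ge1$ such that, for all large $b$, we have $Z_b\ge cb^{-\alpha}(\log b)^{\theta-1}$, and the form~\eqref{e:formL} satisfies~\eqref{e:virial} with
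\[
  \kappa(b)=\alpha-\frac{\theta-1}{\log b}-\frac C{(\log b)^{3/2}}\,,\qquad A(b)=C\sqrt b\,e^{-c\sqrt{\log b}}\,.
\]
\end{lemma}

We first deduce the theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Laplace's method in the directions normal to $\cM$ shows that
\begin{equation}\label{e:laplace}
  \lim_{b\to\infty}b^{q/2}Z_b\quad\text{exists and lies in }(0,\infty)\,.
\end{equation}
So $\mathcal R\le C$ for the function $\kappa$ of Lemma~\ref{l:virialL}.
If $m\ge L$, then~\eqref{e:general} follows from~\eqref{e:moment2}.
If $m<L$, we use $\tilde w\le1$ and $\E W=1$ to get $\E W^2\le Z_{\beta_1}/Z_{\beta_*}\le Ce^{qL/2}$.
This again gives~\eqref{e:general}.

For the last assertion we improve $\kappa$ on a bounded interval $[\beta_1,b_0]$.
Let $\Omega=\T^d$, or let $\Omega$ be a large ball if $\cX=\R^d$.
For $b\le b_0$, redefine
\[
  \kappa(b)=\frac{\int_\Omega bUe^{-bU}\,dx}{\int_\Omega e^{-bU}\,dx}=-b\frac d{db}\log\int_\Omega e^{-bU}\,dx\,.
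\]
The ratio $\kappa(b)/b$ decreases in $b$, and its value at $\beta_1$ stays bounded as $\Omega$ grows.
Hence $bU\ge\kappa(b)$ outside $\Omega$ if $\Omega$ is large.
Let $\bar f$ be the mean of $f$ under $\pi_b$ conditioned on $\Omega$.
The Poincar\'e inequality on $\Omega$ gives
\[
  \int_\Omega(bU-\kappa)f^2e^{-bU}\,dx=\int_\Omega(bU-\kappa)(f-\bar f)(f+\bar f)e^{-bU}\,dx
  \ge-C_{\Omega,b_0}\|f\|_b\,\cE_b(f)^{1/2}\,.
\]
So~\eqref{e:virial} holds on $[\beta_1,b_0]$ with the new $\kappa$ and with $A=C_{\Omega,b_0}$.
For $\beta_*\ge b_0$ we now have
\[
  \mathcal R\le-\log\pi_{\beta_1}(\Omega)+\log\frac{b_0^{q/2}Z_{b_0}}{\beta_*^{q/2}Z_{\beta_*}}+Cb_0^{-1/2}\,.
\]
By~\eqref{e:laplace}, the right side is as small as we like, uniformly in $\beta_*\ge b_0$, if $\Omega$ and $b_0$ are large.

Fix $\Omega$ and $b_0$, and let $\epsilon\to0$.
Then $h\to0$ and $Kh^2\to1/d$.
Only $O(1/h)$ levels have $\beta_k\le b_0$, and they contribute $O(h)$ to~\eqref{e:moment}.
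The other levels have $\kappa_k\le q/2$ and $A_k^2/T=q$.
In the limit they contribute at most $\frac qd(\frac34+\frac9{16})\le\frac{21}{16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The global minimizers are isolated, and hence finite in number, so Assumption~\ref{a:bott} holds.
The law of $W$ does not depend on $T_1$.
Theorem~\ref{t:general} therefore gives $\E W^2\le C_w$, with $C_w=4$ for small $\epsilon$.
By Doeblin's condition, the law of $X_1$ is within $Ce^{-cT_1}$ of $\pi_{\beta_1}$ in total variation.
This is at most $\delta^2/(2N)$ if $C_T$ is large, so Proposition~\ref{p:emp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mala}]
Repeat the first paragraph of the proof of Theorem~\ref{t:general} with $q=d$, $T=1$ and Lemma~\ref{l:virialM}.
For the last assertion take $K=\lceil L^2\rceil$.
On $\T^d$ the kernel $P_{\beta_1}$ satisfies Doeblin's condition, so $O(\log(2/\delta))$ burn-in steps suffice for Proposition~\ref{p:emp}.
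\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:analytic}]
Use Lemma~\ref{l:virialA} for large $b$, and take $\kappa=A=0$ for the remaining $b$.
For small $\epsilon$ we have
\[
  \int_{\beta_1}^{\beta_*}\kappa\,\frac{db}b\ge\alpha\log\beta_*-(\theta-1)\log\log\beta_*-C\,,
\]
so $\mathcal R\le C$.
Also $\max_{k\le K}A_k^2\le C\beta_*e^{-c\sqrt L}$ and $KT=\beta_*$.
Now~\eqref{e:moment2} gives $\log\E W^2\le C+CL^2e^{-c\sqrt L}\le C$.
\end{proof}

\subsection{Nondegenerate minima (Lemma~\ref{l:virialL})}

\begin{proof}[Proof of Lemma~\ref{l:virialL}]
Let $\rho$ be the distance to $\cM$, and $\Pi$ the nearest point projection, which is $C^1$ near $\cM$.
Near a component of codimension $q'$ we have $\dv(x-\Pi x)=q'+O(\rho)$.
Taylor expansion along the segment from $\Pi x$ to $x$ gives, for small $\rho$,
\[
  U\ge\tfrac\lambda2\rho^2(1-C\rho)\,,\qquad \tfrac12(x-\Pi x)\cdot\nabla U\le(1+C\rho)U\,.
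\]
For a large constant $M$, define $v=\frac12(1-M\rho)_+(x-\Pi x)$.
This vector field is Lipschitz and compactly supported.
Since $U$ is bounded away from zero on $\{\rho\ge1/M\}$, almost everywhere on $\cX$ we have
\[
  v\cdot\nabla U\le U\,,\qquad|v|^2\le\frac U{2\lambda}\,,\qquad\dv v\ge\frac q2-C\sqrt U\,.
\]
Let $I$ be the left side of~\eqref{e:virial}.
Integration by parts and Cauchy--Schwarz give
\begin{align*}
  I&\ge\int b(v\cdot\nabla U)f^2e^{-bU}\,dx=\int(f^2\dv v+2f\,v\cdot\nabla f)e^{-bU}\,dx\\
  &\ge\frac q2\|f\|_b^2-Cb^{-1/2}I^{1/2}\|f\|_b-\Bigl(\frac{2I}\lambda\Bigr)^{1/2}\cE_b(f)^{1/2}\,.
\end{align*}
If $I\ge\frac q2\|f\|_b^2$, there is nothing to prove.
Otherwise we bound $I$ by $\frac q2\|f\|_b^2$ in the last line.
Since $I\ge0$, we may also replace $\kappa$ by its positive part.
\end{proof}

\subsection{The MALA kernel (Lemma~\ref{l:virialM})}

\begin{proof}[Proof of Lemma~\ref{l:virialM}]
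By enlarging $C$ we need only treat large $b$.
Put $g=d/2-bU$ and $\Delta=\cE_b(f)^{1/2}+b^{-1/2}\|f\|_b$.
For large $b$ we have $g\le0$ outside any fixed neighborhood of $\cM$.
So it suffices to find, around each minimizer, a small fixed ball $O'$ with
\begin{equation}\label{e:local}
  \int_{O'}gf^2e^{-bU}\,dx\le C\|f\|_b\,\Delta\,.
\end{equation}

Place the minimizer at $0$, and let $Q(x)=\frac12x\cdot\nabla^2U(0)x$.
The condition on $\eta$ gives $\frac\eta2|\nabla Q|^2\le Q/4$.
So on a small ball $O$ centered at $0$ we have
\[
  0.9\,Q\le U\le1.1\,Q\,,\qquad U+\tfrac\eta2|\nabla U|^2\le\tfrac43Q\,.
\]
Let $O'$ be the concentric ball of half the radius.
Write $z=(x+y)/2$ and $w=(x-y)/2$, and note that $Q(z\pm w)\le\frac98Q(z)+9Q(w)$.
For $x,y\in O$ we have $s(x,y)\le\frac43Q(x)+|x-y|^2/(2\eta)$.
Hence there is a constant $R\ge9$ such that
\begin{equation}\label{e:sbound}
  \max\{s(x,y),s(y,x)\}\le\tfrac32\bigl(Q(z)+RQ(w)\bigr)\qquad\text{for } x,y\in O\,.
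\end{equation}

Let $(X,X')$ be the Gaussian pair with density $Cb^d\exp(-\frac32b(Q(z)+RQ(w)))$ on $\R^{2d}$.
Both marginals have density proportional to $e^{-\vartheta bQ}$, where $\vartheta=\frac{3R}{2(R+1)}\in[1.35,1.5]$.
Moreover $\cov(X,X')=\frac{R-1}{R+1}\cov(X)$.
Expansion in Hermite polynomials therefore gives
\begin{equation}\label{e:mehler}
  \var F(X)\le C\,\E\bigl(F(X)-F(X')\bigr)^2
\end{equation}
for every square integrable $F$.

Take $F=\zeta f$, where $0\le\zeta\le1$ is a Lipschitz function that is supported in $O$ and equals $1$ on $O'$.
The expectation in~\eqref{e:mehler} is at most
\[
  2\,\E\bigl[(f(X)-f(X'))^2;\,X,X'\in O\bigr]+C\,\E\bigl[f(X)^2|X-X'|^2;\,X\in O\bigr]\,.
\]
By~\eqref{e:formM} and~\eqref{e:sbound}, the first term is at most $Cb^{d/2}\cE_b(f)$.
For the second, note that $\E[|X-X'|^2\mid X]\le C(b^{-1}+|X|^2)$, and that $(1+b|x|^2)e^{-\vartheta bQ}\le Ce^{-bU}$ on $O$.
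So this term is at most $Cb^{d/2-1}\|f\|_b^2$.
With $\bar F=\E F(X)$ and $u=F-\bar F$, we conclude that
\[
  \int_{\R^d}u^2e^{-\vartheta bQ}\,dx\le C\Delta^2\,,\qquad\bar F^2\le\E F(X)^2\le Cb^{d/2}\|f\|_b^2\,.
\]

On $O'$ we have $f^2=\bar F^2+2\bar Fu+u^2$, and we treat the three terms in turn.
The divergence theorem for the field $\frac12xe^{-bU}$, together with $|\frac12x\cdot\nabla U-U|\le C|x|^3$, gives
\[
  \Bigl|\int_{O'}ge^{-bU}\,dx\Bigr|\le Cb^{-(d+1)/2}\,.
\]
Since $2U-\vartheta Q\ge0.3\,Q$ on $O$, Cauchy--Schwarz gives
\[
  \Bigl|\int_{O'}gue^{-bU}\,dx\Bigr|\le C\Delta\Bigl(\int_{O'}g^2e^{-0.3\,bQ}\,dx\Bigr)^{1/2}\le Cb^{-d/4}\Delta\,.
\]
Finally, $bQ$ is bounded on the part of $O'$ where $g>0$.
So $g_+e^{-bU}\le Ce^{-\vartheta bQ}$ on $O'$, and $\int_{O'}gu^2e^{-bU}\,dx\le C\Delta^2\le C\|f\|_b\Delta$.
Together these bounds prove~\eqref{e:local}.
\end{proof}

\subsection{Analytic potentials (Lemma~\ref{l:virialA})}

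We use Hironaka's resolution of singularities, in the form that is standard in the study of Laplace integrals~\cite[Theorem~2.3]{Watanabe09}.
\emph{Every zero of a nonconstant real analytic function $U\ge0$ has a neighborhood $\Omega$, and a proper analytic map $g$ from a $d$-dimensional analytic manifold to $\Omega$, with two properties.
The map $g$ is an isomorphism over $\Omega\setminus\{U=0\}$.
Every zero of $U\circ g$ is the origin of coordinates $y$ in which}
\begin{equation}\label{e:resolution}
  U\circ g=\prod_i|y_i|^{n_i}\,,\qquad|\det Dg|=J(y)\,\omega(y)\,,\qquad\omega(y)=\prod_i|y_i|^{l_i}\,,
\end{equation}
\emph{where $n_i,l_i\ge0$ are integers and $J>0$ is analytic.}

\begin{proof}[Proof of Lemma~\ref{l:virialA}]
The set $\{U=0\}$ is compact.
Using partitions of unity we find finitely many charts of the form~\eqref{e:resolution}, and a smooth compactly supported function $\phi\ge0$ in each, such that
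\begin{equation}\label{e:charts}
  \int_\cX G\,dx=\int_\cX\phi_0G\,dx+\sum_{\text{charts}}\int(G\circ g)\,\phi\,\omega\,dy
  \qquad\text{for all } G\ge0\,.
\end{equation}
Here $\phi_0\ge0$ vanishes near $\{U=0\}$.
We take each chart to be a cube inside $(-1,1)^d$, centered at $0$, on which $J$, $1/J$ and $Dg$ are bounded.

In a chart, consider only the indices with $n_i>0$, and put $\alpha_i=(l_i+1)/n_i$ and $s_i=-n_i\log|y_i|\ge0$.
Then $U\circ g=\exp(-\sum s_i)$.
Let $\alpha$ be the least $\alpha_i$ over all charts, and call an index \emph{minimal} if $\alpha_i=\alpha$.
Let $\theta$ be the largest number of minimal indices in one chart.
In such a chart, consider the set where the minimal $s_i$ have sum in $[\log b,1+\log b]$.
For large $b$ its $\omega\,dy$ measure is at least $cb^{-\alpha}(\log b)^{\theta-1}$, and $bU\le1$ on it.
This proves the lower bound on $Z_b$.

Now fix $c_0>0$ with $c_0\le1/n_i$ for all indices, and $2c_0\le\alpha_i-\alpha$ for all nonminimal indices.
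Let $\ell=\log b$ be large, and put $\ell'=\ell-(d+1)\sqrt\ell$.
In each chart define
\[
  \varphi_i=\begin{cases}(s_i-\sqrt\ell)_+&\text{if $i$ is minimal},\\ c_0^{-1}e^{c_0(s_i-\sqrt\ell)}&\text{otherwise},\end{cases}
  \qquad\Phi=\sum_i\varphi_i\,,\qquad a_i=\frac{\varphi_i}{\max(\Phi,\ell')}\,.
\]
In both cases $s_i-\sqrt\ell\le\varphi_i\le c_0^{-1}e^{c_0(s_i-\sqrt\ell)}$.
Let $v=\sum_ia_i\,n_i^{-1}y_i\,\partial_{y_i}$.
Writing $U$ for $U\circ g$, we have
\[
  v\cdot\nabla U\le U\,,\qquad|v|\le Ce^{-c_0\sqrt\ell}\,,\qquad
  \Theta:=\frac{\dv(\omega v)}\omega=\sum_i(\alpha_ia_i-\partial_{s_i}a_i)\,.
\]
We claim that almost everywhere
\begin{equation}\label{e:Theta}
  \Theta\ge\alpha-\frac{\theta-1}{\ell'}-Ce^{-\sqrt\ell}\,bU\,.
\end{equation}

On $\{\Phi>\ell'\}$ we have $\sum a_i=1$ and $\partial_{s_i}a_i=\varphi_i'(1-a_i)/\Phi$.
Let $\sigma$ be the sum of the $a_i$ over nonminimal indices.
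Then $\sum\alpha_ia_i\ge\alpha+2c_0\sigma$.
The minimal indices contribute at most $(\theta-1+\sigma)/\ell'$ to $\sum\partial_{s_i}a_i$, and the others contribute at most $c_0\sigma$.
This gives~\eqref{e:Theta} once $1/\ell'\le c_0$.
On $\{\Phi\le\ell'\}$ we have $\sum s_i\le\ell-\sqrt\ell$, so $bU\ge e^{\sqrt\ell}$.
Since $\Theta\ge-\theta/\ell'$ almost everywhere on this set, \eqref{e:Theta} holds there too.

The charts map into a fixed compact set, near which we may assume by approximation that $f$ is smooth.
Let $F=f\circ g$.
The $i$-th component of $\omega v$ is Lipschitz in $y_i$, so we can integrate by parts:
\[
  \int bUF^2e^{-bU}\phi\,\omega\,dy\ge\int\bigl(\Theta F^2\phi+F^2\,v\cdot\nabla\phi+2\phi F\,v\cdot\nabla F\bigr)e^{-bU}\omega\,dy\,.
\]
We have $|\nabla F|\le C|\nabla f|\circ g$.
After changing variables back to $x$, the last two terms are therefore bounded in absolute value by
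\[
  Ce^{-c_0\sqrt\ell}\bigl(\|f\|_b^2+\sqrt b\,\|f\|_b\,\cE_b(f)^{1/2}\bigr)\,.
\]
Insert~\eqref{e:Theta}, and sum over the charts using~\eqref{e:charts}.
For large $b$ we have $bU\ge\alpha$ wherever $\phi_0\ne0$.
So the left side $I$ of~\eqref{e:virial} satisfies
\[
  (1+Ce^{-\sqrt\ell})I\ge\Bigl(\alpha-\frac{\theta-1}{\ell'}-Ce^{-c_0\sqrt\ell}\Bigr)\|f\|_b^2-C\sqrt b\,e^{-c_0\sqrt\ell}\|f\|_b\,\cE_b(f)^{1/2}\,.
\]
Since $1/\ell'=1/\ell+O(\ell^{-3/2})$, the lemma follows.
\end{proof}

\section{Proof of the lower bounds}\label{s:lowerProof}

\subsection{Proof of Theorem~\ref{t:lower}}

Let $Y=-\log\tilde w$ and $F(t)=\P(Y\le t)$.
The theorem follows from three lemmas.

\begin{lemma}\label{l:ess}
If the output has accuracy $\delta$, then $\E\sum_iw_i^2\le4\delta^2$.
\end{lemma}

\begin{lemma}\label{l:degenerate}
Suppose that for some $p>0$,
\begin{equation}\label{e:doubling}
  F(t+1)\le2F(t)+p\qquad\text{for all } t\in\R\,.
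\end{equation}
Then $\E\sum_iw_i^2\ge c_1/\max(1,Np)$, where $c_1>0$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{l:doubling}
In the setting of Theorem~\ref{t:lower}, the inequality~\eqref{e:doubling} holds with $p=C\exp(-cL^2/(m+L))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
The lemmas give $\max(1,Np)\ge c_1/(4\delta^2)$.
If $4\delta_0^2<c_1$, this forces $Np\ge c_1/(4\delta^2)$, which is the first inequality in~\eqref{e:lower}.
For the second, note that $1\le m\le\min\{K,\sum_kT_k\}$.
If $m\ge L$, then $m\exp(cL^2/(m+L))\ge cL^2/2$.
If $m<L$, the same quantity is at least $e^{cL/2}\ge c^2L^2/8$.
\end{proof}

\subsection{The effective sample size (Lemmas~\ref{l:ess} and~\ref{l:degenerate})}

\begin{proof}[Proof of Lemma~\ref{l:ess}]
Partition the space into small cubes $Q$, and let $f$ equal an independent uniform random sign on each cube.
Averaging~\eqref{e:acc} over the signs gives
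\[
  4\delta^2\ge\E\sum_Q\bigl(\mu_N(Q)-\pi_{\beta_*}(Q)\bigr)^2\ge\E\sum_iw_i^2-2\max_Q\pi_{\beta_*}(Q)\,.
\]
Now let the size of the cubes tend to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:degenerate}]
By increasing $p$ we may assume $Np\ge1$.
We may also assume $p<1/2$, because $\sum_iw_i^2\ge1/N$.
Let $t_*=\inf\{t:F(t)\ge p\}$, so that $F(t_*-1)<p\le F(t_*)$.
Iterating~\eqref{e:doubling} gives $F(t_*+j)\le2^{j+2}p$ for integers $j\ge0$.

Put $\xi_i=e^{t_*}\tilde w^i$.
Let $n$ be the number of indices with $\xi_i\ge1$, and let $S$ be the sum of the remaining $\xi_i$.
Since $2<e$, there is an absolute constant $C_1$ such that
\[
  \E(n+S)=N\,\E\min(1,\xi_1)\le N\sum_{j\ge0}e^{1-j}F(t_*+j)\le C_1Np\,.
\]
The variable $n$ is binomial with mean at least $Np\ge1$.
By the Paley--Zygmund inequality, $\P(n\ge Np/2)\ge1/8$.
So, by Markov's inequality, with probability at least $1/16$ we have both $n\ge Np/2$ and $n+S\le16C_1Np$.
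Also $\sum\xi_i\le(n\sum\xi_i^2)^{1/2}+S$ and $\sum\xi_i^2\ge n$.
On this event, therefore,
\[
  \frac1{\sum w_i^2}=\frac{(\sum\xi_i)^2}{\sum\xi_i^2}\le2n+\frac{2S^2}n\le C_2Np\,,
\]
with $C_2$ absolute.
\end{proof}

\subsection{Integration by parts on path space (Lemma~\ref{l:doubling})}

Lemma~\ref{l:doubling} is a consequence of the following construction.

\begin{lemma}\label{l:ibp}
In the setting of Theorem~\ref{t:lower}, if $L$ is large enough in terms of $U$ and $\beta_1$, there are random variables $G\ge0$ and $D$ such that:
\begin{enumerate}
\item[(a)] $\E[\phi'(Y)G]=\E[\phi(Y)D]$ for every $\phi\in C^1(\R)$ with $\phi$ and $\phi'$ bounded;
\item[(b)] $\E e^{uD}\le e^{Cmu^2}$ for all $u\in\R$;
\item[(c)] $\E e^{-G}\le e^{-c_2L}$, for a constant $c_2=c_2(U,\beta_1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:doubling}]
By enlarging $C$ we may assume that $L$ is large and that $m\le L^2$.
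Let $a=c_2L/2$.
By~(c), $\P(G<a)\le e^{-a}$.
By~(b), $\E[|D|;|D|>a/4]\le C\sqrt m\,e^{-cL^2/m}$.

Given $t'>t+1$, apply~(a) to a nonincreasing $\phi$ with $0\le\phi\le2\cdot\one_{(-\infty,t']}$ and $\phi'\le-1$ on $[t,t+1]$.
Letting $t'\downarrow t+1$ gives
\[
  \E[G;\,t<Y\le t+1]\le2\,\E[|D|;\,Y\le t+1]\,.
\]
Hence
\[
  a\bigl(F(t+1)-F(t)-e^{-a}\bigr)\le\frac a2F(t+1)+C\sqrt m\,e^{-cL^2/m}\,.
\]
Since $\sqrt m\le Ca$, we obtain $F(t+1)\le2F(t)+2e^{-a}+Ce^{-cL^2/m}$.
\end{proof}

To prove Lemma~\ref{l:ibp} we view a run as a single diffusion, indexed by continuous time and lifted to $\R^d$.
Let $\tau_0=0$ and $\tau_k=T_1+\dots+T_k$.
Put $\beta(t)=\beta_k$ on $[\tau_{k-1},\tau_k)$, and $\beta(t)=\beta_*$ for $t\ge\tau_K$.
Then
\[
  dX_t=-\nabla U(X_t)\,dt+\sqrt{2/\beta(t)}\,dB_t\,,\qquad Y=\int U(X_t)\,d\beta(t)\,,
\]
where $d\beta=\sum_k(\beta_{k+1}-\beta_k)\delta_{\tau_k}$.
Let $\cF_t$ be the filtration generated by $X_0$ and $B$.

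We use Bismut's method of integration by parts~\cite{Bismut81}.
Let $\chi$ be a deterministic Lipschitz function on $[0,t']$ that vanishes on $[0,s]$.
Let $\Psi$ be a bounded $C^1$ function, with bounded gradient, of finitely many values $X_t$ with $t\le t'$.
Write $\nabla_\chi\Psi=\nabla_z\Psi(X+z\chi)|_{z=0}$, where $z\in\R^d$.
Then
\begin{equation}\label{e:bismut}
\begin{gathered}
  \E[\nabla_\chi\Psi\mid\cF_s]=\E[\Psi S_\chi\mid\cF_s]\,,\\
  \text{where}\quad S_\chi=\int_s^{t'}\sqrt{\beta(t)/2}\,\bigl(\dot\chi I+\chi\nabla^2U(X_t)\bigr)\,dB_t\,.
\end{gathered}
\end{equation}
Indeed, $X+z\chi$ solves the same equation as $X$, with $dB$ replaced by $dB+u^z\,dt$, where $u^z=\sqrt{\beta/2}\,(z\dot\chi+\nabla U(X+z\chi)-\nabla U(X))$.
Girsanov's theorem shows that
\[
  \E\Bigl[\Psi(X+z\chi)\exp\Bigl(-\int_s^{t'}u^z\cdot dB-\frac12\int_s^{t'}|u^z|^2\,dt\Bigr)\Bigm|\cF_s\Bigr]
\]
does not depend on $z$.
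Since $|u^z|/|z|$ is bounded, we may differentiate at $z=0$, and this gives~\eqref{e:bismut}.

\begin{proof}[Proof of Lemma~\ref{l:ibp}]
\emph{Step 1: a time grid.}
Let $r\in(0,1/3]$ be a small constant depending only on $U$, to be fixed in Step~4.
Put $\Gamma=\beta_*^{1/4}$, which we may assume exceeds $\max(1,\beta_1)$.
Let $t_0$ be the first time at which $\beta(t)\ge\Gamma$, so that $t_0\ge T_1\ge1$.
Define
\[
  t_j=\begin{cases}t_0+jr&j\ge0,\\ t_0+jr/\Gamma&-3\le j<0,\end{cases}
  \qquad\gamma_j=\max\{\beta(t_j-),\Gamma^2\}\,.
\]
The sequence $\gamma_j$ is nondecreasing.
It equals $\Gamma^2$ for $j\le0$, and equals $\beta_*$ for large $j$.
Considering $j\le0$ and $j\ge1$ separately, we see that
\begin{equation}\label{e:cells}
  \sup_{t\in[t_{j-1},t_j)}\frac{\beta(t)}{t_j-t_{j-1}}\le\frac{\gamma_j}r\,,\qquad\int_{t_{j-1}}^{t_j}\frac{dt}{\beta(t)}\le\frac C\Gamma\,.
\end{equation}

\emph{Step 2: a choice of windows.}
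For $j\ge-1$ put
\[
  g_j=\frac{\gamma_{j+2}-\gamma_j}{\sqrt{\gamma_j\gamma_{j+3}}}\in[0,\beta_*]\,,\qquad\ell_j=\log\frac{\gamma_{j+1}}{\gamma_j}\,.
\]
With $x=\ell_j+\ell_{j+1}$ and $y=\ell_{j+2}$, we have
\[
  1+g_j=1+(e^{x/2}-e^{-x/2})e^{-y/2}\ge e^{(x-y)/2}\,.
\]
Therefore $\sum_j\log(1+g_j)\ge\frac12\sum_j\ell_j=\frac14\log\beta_*$.
So there is a finite set $\cJ$, contained in one residue class modulo $5$, such that $g_j>0$ for $j\in\cJ$ and
\begin{equation}\label{e:gain}
  \sum_{j\in\cJ}\log(1+g_j)\ge\frac1{20}\log\beta_*\,.
\end{equation}
The windows $[t_{j-2},t_{j+3}]$, for $j\in\cJ$, have disjoint interiors.

For $j\in\cJ$, the interval $[t_j,t_{j+2})$ contains some $\tau_k$, because $g_j>0$.
These intervals are at least $3r$ apart.
So the levels between two consecutive ones contribute at least $3r$ to $m$.
Consequently
\begin{equation}\label{e:count}
  |\cJ|\le1+\frac m{3r}\le Cm\,.
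\end{equation}

\emph{Step 3: proof of \textup{(a)} and \textup{(b)}.}
For $j\in\cJ$, let $\chi_j$ equal $1$ on $[t_j,t_{j+2}]$, vanish outside $(t_{j-1},t_{j+3})$, and be linear on the two remaining intervals.
Write $\nabla_j=\nabla_{\chi_j}$ and $S_j=S_{\chi_j}$.
By~\eqref{e:cells}, each component of $S_j$ has quadratic variation at most $C\gamma_{j+3}$.
Define
\[
  \sigma_j=\int\chi_j\,d\beta\,,\qquad
  H_j=\frac1{\sigma_j}\int\chi_j\nabla U(X_t)\,d\beta\,,\qquad
  V_j=\frac{H_j}{\sqrt{1+\gamma_{j+3}|H_j|^2}}\,.
\]
Then $\sigma_j\ge\gamma_{j+2}-\gamma_j$, $\nabla_jY=\sigma_jH_j$, and $|V_j|\le\gamma_{j+3}^{-1/2}$.
Since $\chi_j^2\le\chi_j$, we also have $|\nabla_jH_j|\le C$, and hence $|\nabla_j\cdot V_j|\le C$.
Set
\[
  G_j=\sigma_jV_j\cdot H_j\ge0\,,\quad D_j=V_j\cdot S_j-\nabla_j\cdot V_j\,,\quad G=\sum_{j\in\cJ}G_j\,,\quad D=\sum_{j\in\cJ}D_j\,.
\]
Applying~\eqref{e:bismut} to the components of $\phi(Y)V_j$, and summing, proves~(a).

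Applying~\eqref{e:bismut} to the components of $V_j$ shows that $\E[D_j\mid\cF_{t_{j-1}}]=0$.
Moreover $|D_j|\le C+\gamma_{j+3}^{-1/2}|S_j|$, so $D_j$ has Gaussian tails conditionally on $\cF_{t_{j-1}}$, with uniform constants.
It follows that $\E[e^{uD_j}\mid\cF_{t_{j-1}}]\le e^{Cu^2}$ for all $u$.
As $D_j$ is $\cF_{t_{j+3}}$-measurable, successive conditioning and~\eqref{e:count} prove~(b).

\emph{Step 4: $H_j$ is rarely small.}
We claim that for all $s>0$,
\begin{equation}\label{e:smallball}
  \P\bigl(|H_j|\le s\bigm|\cF_{t_{j-2}}\bigr)\le Cs\sqrt{\gamma_j}+Ce^{-c\Gamma}\,.
\end{equation}
Let $\psi\ge0$ be continuous on $\T$.
Let $\phi$ be the periodic function with $\phi(0)=0$ and $\phi'=\psi-\int\psi$, so that $|\phi|\le\int\psi$.
Apply~\eqref{e:bismut} to $\phi$ of the first coordinate of $X_{t_{j-1}}$, with $\chi$ rising linearly from $0$ to $1$ on $[t_{j-2},t_{j-1}]$.
By~\eqref{e:cells}, the conditional mean of $\psi$ of this coordinate is at most $C\sqrt{\gamma_j}\int\psi$.
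Hence every Borel set $E\subset\T^d$ satisfies
\begin{equation}\label{e:density}
  \P\bigl(X_{t_{j-1}}\in E\bigm|\cF_{t_{j-2}}\bigr)\le C\sqrt{\gamma_j}\,\operatorname{diam}E\,.
\end{equation}

Next consider the noise $\int_{t_{j-1}}^t\sqrt{2/\beta}\,dB$, for $t\in[t_{j-1},t_{j+3}]$.
It is independent of $\cF_{t_{j-1}}$.
By~\eqref{e:cells}, its norm stays below $r$ outside an event of probability $Ce^{-c\Gamma}$.
Fix a noise path with this property, and regard $X_t$ and $H_j$ as functions of $x=X_{t_{j-1}}$.
For $t\in[t_{j-1},t_{j+3}]$ we have $|X_t-x|+\|D_xX_t-I\|\le C_Ur$, where $C_U$ depends only on $U$.
Since $H_j$ is an average of the values $\nabla U(X_t)$, the norm $\|H_j-\nabla U\|_{C^1}$ is bounded by a quantity that depends only on $U$ and $r$, and tends to zero with $r$.

The potential has finitely many critical points, each with an invertible Hessian.
So we can fix small balls around them, and then small $r,s_0>0$, such that $|H_j|>s_0$ outside the balls and $|H_j(x)-H_j(x')|\ge c|x-x'|$ within each ball.
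For $s\le s_0$, the set $\{x:|H_j(x)|\le s\}$ is then a union of at most $C$ sets of diameter at most $Cs$.
Now~\eqref{e:density} gives~\eqref{e:smallball}.
For $s>s_0$, the bound~\eqref{e:smallball} is trivial after enlarging $C$.

\emph{Step 5: proof of \textup{(c)}.}
Let $y=\sqrt{\gamma_j}\,|H_j|$ and $\xi=y^2/\sqrt{1+y^2}$.
Then
\[
  G_j=\frac{\sigma_jy^2/\gamma_j}{\sqrt{1+y^2\gamma_{j+3}/\gamma_j}}\ge g_j\,\xi\,.
\]
Write $\P_j$ and $\E_j$ for conditioning on $\cF_{t_{j-2}}$.
By~\eqref{e:smallball}, $\P_j(\xi\le s)\le C\sqrt s+Ce^{-c\Gamma}$ for all $s>0$.
Since $g_j\le\Gamma^4$, we obtain
\[
  \E_je^{-g_j\xi}=\int_0^\infty g_je^{-g_js}\,\P_j(\xi\le s)\,ds\le Cg_j^{-1/2}\,.
\]
This is at most $(1+g_j)^{-1/4}$ when $g_j$ exceeds a suitable constant $\bar g$.
For $g_j\le\bar g$, choose a constant $s_1>0$ such that $\P_j(\xi\le s_1)\le1/2$ whenever $\Gamma$ is large.
Then $\E_je^{-g_j\xi}\le\frac12(1+e^{-g_js_1})\le e^{-cg_j}$.
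In both cases, $\E_je^{-G_j}\le(1+g_j)^{-c}$.
Since $G_j$ is $\cF_{t_{j+3}}$-measurable, successive conditioning and~\eqref{e:gain} give $\E e^{-G}\le\beta_*^{-c/20}$.
This proves~(c).
\end{proof}

\subsection{Degenerate minima (Proposition~\ref{p:flat})}

\begin{proof}[Proof of Proposition~\ref{p:flat}]
At time $1$ the diffusion has density at most $C$.
So, at the cost of a constant factor in upper bounds on probabilities, we may restart it then from the uniform law, and reset the clock to zero.
Its coordinates are now independent diffusions on $\T$ with potential $u(x)=\sin^{2n}(\pi x)$.

For one coordinate $X^{(1)}$, viewed in $[-\frac12,\frac12]$, let $\Phi(t,x)=\P(|X^{(1)}_t|\le x)$.
Integrating the Fokker--Planck equation and using symmetry gives, for $0\le x\le\frac12$,
\[
  \partial_t\Phi=\beta(t)^{-1}\partial_x^2\Phi+u'\,\partial_x\Phi\,,\qquad\Phi(0,x)=2x\,,\qquad\Phi(t,0)=0\,.
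\]
On this interval $u'(x)\le C_nx^{d+1}$.
Let $a(t)=(2^d+dC_nt)^{1/d}$, so that $\dot a=C_na^{1-d}$.
The function $a(t)x$ is a supersolution in the region $0\le x\le1/a(t)$, and it dominates $\Phi$ on the parabolic boundary of this region.
By the maximum principle, $\Phi(t,x)\le a(t)x$.
Hence a run ends in $[-x,x]^d$ with probability at most $Cx^d\sum_kT_k$.

For a large constant $R$ and $x=R\epsilon^{1/(2n)}$, this cube has $\pi_{\beta_*}$-measure at least $1/2$.
Apply~\eqref{e:acc}, with $\delta=1/4$, to its indicator function.
It follows that some particle lands in the cube with probability at least $3/4$.
Therefore $CN\epsilon^{d/(2n)}\sum_kT_k\ge3/4$, and $d/(2n)=1-1/n$.
\end{proof}

\end{document}
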